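# Maximal entanglement harvesting by two accelerated Unruh-DeWitt detectors at any field temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, without perturbation theory, the entanglement that two anti-parallelly accelerated two-level detectors can harvest from a massless scalar field at temperature $T$ in $(1+3)$ dimensions. The detectors have fixed and arbitrarily small profiles, start in their ground states, and never come into causal contact. Only their switching functions are shaped. For equal accelerations and sufficiently large gaps, the final state can be brought arbitrarily close to a Bell state at every $T$. For unequal accelerations harvesting remains possible at every $T$, but the singlet fraction never exceeds $\frac12(1+r_0/\sinh r_0)$, where $r_0=|\ln(a_A/a_B)|$. The bath is overcome by shifting the switching times by an amount of order $\ln T$. We also discuss the mutual information and Bell violation.

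## I. INTRODUCTION

The vacuum of a relativistic field is highly entangled. Observables in complementary wedges violate Bell's inequality maximally [1], and unrestricted operations in the wedges can extract any entangled state [2]. Entanglement harvesting asks how much of this resource can be moved into simple probes [3,4]. Reznik showed that two Unruh-DeWitt detectors accelerating in opposite Rindler wedges become entangled although they cannot communicate [4]. Koga, Maeda and Kimura extended this to unequal accelerations [5].

These results hold at second order in the coupling, so the entanglement they give is small. A Bell violation was obtained after local filtering [6]. Optimized switching gains several orders of magnitude, up to the limit of validity of second-order theory [7]. Beyond that order, accelerated oscillator detectors acquire a transient entanglement [8], while gapless or singly kicked qubits acquire none at spacelike separation [9]. An entire field mode can be swapped into an oscillator if the coupling is tailored to that mode [10]. Xu recently asked when localized detectors can reach unit concurrence in finite time, and noted that no such regime was known for a continuous field [11].

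Heat is a further obstacle. For inertial detectors with fixed switching, harvesting decreases with temperature and eventually stops [12]. Barman, Barman and Majhi [13] treated anti-parallel acceleration at second order and found harvesting only in temperature-dependent ranges of acceleration. Their ensemble weights Unruh-mode quanta by Rindler frequency and is therefore boost invariant. We use the inertial Gibbs state, which describes a bath at rest in the laboratory.

In this work we show that harvesting in this bath is possible for all accelerations and temperatures, and that the concurrence can approach one precisely when the accelerations are equal. The main new step is that a driven qubit can use the field inside its own profile as a memory. It gathers a long Rindler wave packet there and then reads a qubit out of it.

Sec. II states the model and results. Sec. III gives the correlators and removes the thermal noise. Sec. IV constructs the protocol and proves the upper bound. Sec. V treats the mutual information, and Sec. VI discusses the scope of the results.

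## II. MODEL SET-UP AND MAIN RESULTS

Detectors $j=A,B$ follow the worldlines $(t,x)=a_j^{-1}(\sinh s,\pm\cosh s)$, $\mathbf x_\perp=0$, with the upper sign for $A$. Here $s=a_j\tau_j$ is the dimensionless proper time. We write $\Omega_j=\Delta E^j/a_j$ for the dimensionless gap.

The optical geometry of a wedge is hyperbolic space, with volume element $d^3x/|x|^3$ and distance $r$ given by
$$\cosh r(\mathbf x,\mathbf x')=\frac{x^2+x'^2+|\mathbf x_\perp-\mathbf x'_\perp|^2}{2|xx'|}.\tag{1}$$
For points in opposite wedges, (1) is the distance after reflection in $x=0$. The centres $\mathbf x_j=(\pm1/a_j,0,0)$ are thus at distance $r_0=|\ln(a_A/a_B)|$.

Each detector has a round profile $F_j(\mathbf x)=x^{-2}u_j(r(\mathbf x,\mathbf x_j))$ in its own half-space, and $F_j=0$ in the other. The function $u_j\ge0$ is smooth, even, nonzero and compactly supported. Its support may be as small as we like. The profile is carried rigidly along the motion, as in [14], so the detector couples to
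$$\phi_j(s)=\int d^3x\,F_j(\mathbf x)\,\phi(|x|\sinh s,\,x\cosh s,\,\mathbf x_\perp).$$
Let $X,Y,Z$ be the Pauli matrices, with ground state $Z|0\rangle=|0\rangle$. The interaction-picture Hamiltonian is
$$H_j(s)=\chi_j(s)\,\big(X_j\cos\Omega_js+Y_j\sin\Omega_js\big)\,\phi_j(s).\tag{2}$$
The switching function $\chi_j$ includes the coupling constant. We always take it smooth, nonnegative and compactly supported.

The wedges are spacelike separated, so the evolution is a product $U_AU_B$ of commuting unitaries. The detectors start in $|00\rangle$. The field starts in the Gibbs state with occupation numbers $n=(e^{|\mathbf k|/T}-1)^{-1}$.

We measure the final state $\rho_{AB}$ by its concurrence $\mathcal C$ and its singlet fraction $\mathcal F=\max_\Psi\langle\Psi|\rho_{AB}|\Psi\rangle$, where $\Psi$ runs over maximally entangled states. Both are continuous and invariant under local rotations, and $\mathcal C\ge2\mathcal F-1$ [15].

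**Theorem.** *Fix the functions $u_A,u_B$.*

*(i) Let $a_A=a_B$. For every $\epsilon>0$ there is $\Omega_*$, depending only on $\epsilon,u_A,u_B$, with the following property. For all $\Omega_A,\Omega_B\ge\Omega_*$ and every $T\ge0$, some switching functions give*
$$\mathcal F\ge1-\epsilon,\qquad \mathcal C\ge1-2\epsilon .$$

*(ii) Let $a_A\ne a_B$. There are $\mathcal C_0>0$ and $\Omega_*$, both independent of $T$, such that for all $\Omega_A,\Omega_B\ge\Omega_*$ and every $T\geq 0$ some switching functions give $\mathcal C\ge\mathcal C_0$.*

*(iii) For all gaps, switching functions and temperatures,*
$$\mathcal F\le\frac12\Big(1+\frac{r_0}{\sinh r_0}\Big).\tag{3}$$

## III. ACCELERATED DETECTORS IN A THERMAL BATH

### A. Field decomposition

The one-particle space is $\mathfrak h=L^2(d\mu)$, with $d\mu=d^3k/[(2\pi)^32|\mathbf k|]$. Put $\Phi(f)=a(f)+a^\dagger(f)$, which is real-linear in $f$. Then
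$$\langle0_M|\Phi(f)\Phi(g)|0_M\rangle=\langle f,g\rangle,\qquad[\Phi(f),\Phi(g)]=i\sigma(f,g),$$
where $\sigma(f,g)=2\,\mathrm{Im}\langle f,g\rangle$. We use the standard fact that $e^{i\Phi(f)}$ is strongly continuous in $f$.

Write $k_x=k_\perp\sinh\theta$. A boost $e^{isK}$ acts as the translation $\theta\to\theta-s$, so
$$\langle f,e^{isK}g\rangle\to0\quad\text{as }|s|\to\infty .\tag{4}$$
With $v_j(\mathbf k)=\int d^3x\,F_je^{-i\mathbf k\cdot\mathbf x}$ we have $\phi_j(s)=\Phi(v_j(s))$, where
$$v_A(s)=e^{isK}v_A,\qquad v_B(s)=e^{-isK}v_B .$$

If $\psi$ has at most $m$ particles, then $\|\Phi(f)\psi\|\le2\sqrt{m+1}\,\|f\|\|\psi\|$. The $l$-th Dyson term of $U_j\psi$ therefore has norm at most
$$\frac{1}{l!}\Big(2\|v_j\|\int\chi_j\,ds\Big)^l\sqrt{\frac{(m+l)!}{m!}}\;\|\psi\|.\tag{5}$$
Thus the series converges at every coupling strength.

### B. Two-point correlators

The Wightman function between the wedges gives
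$$\langle v_A,e^{isK}v_B\rangle=\iint\frac{d^3x}{|x|^3}\frac{d^3x'}{|x'|^3}\;\frac{u_A\,u_B}{8\pi^2\,[\cosh r(\mathbf x,\mathbf x')+\cosh s]} .$$
To evaluate it we use
$$\frac1{\cosh r+\cosh s}=\int d\omega\,\frac{\omega\,\psi_\omega(r)}{\sinh\pi\omega}\,e^{i\omega s},\qquad\psi_\omega(r)=\frac{\sin\omega r}{\omega\sinh r}.$$
By the hyperbolic law of cosines, the mean of $\psi_\omega(r(\cdot,\mathbf x'))$ over a sphere of radius $\varrho$ about $\mathbf x$ is $\psi_\omega(\varrho)\psi_\omega(r(\mathbf x,\mathbf x'))$. Applying this twice factorizes the double integral.

The correlators within one wedge follow by reflection. The Fourier transform in $\theta$ diagonalizes $K$, and
$$\int d\theta\,e^{i\omega\theta-ik_\perp x\sinh\theta}=2e^{\mathrm{sgn}(x)\pi\omega/2}\,\mathcal K_{i\omega}(k_\perp|x|),$$
with $\mathcal K$ the modified Bessel function. So reflecting a profile from $x>0$ to $x<0$ multiplies its transform by $e^{-\pi\omega}$. Altogether, for bounded or polynomial $g$,
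$$\langle v_j,g(K)v_l\rangle=\int d\omega\,\frac{\omega\,g(\omega)f_j(\omega)f_l(\omega)}{8\pi^2\sinh\pi\omega}\,S_{jl}(\omega),\qquad S=\begin{pmatrix}e^{\pi\omega}&\psi_\omega(r_0)\\ \psi_\omega(r_0)&e^{-\pi\omega}\end{pmatrix}.\tag{6}$$
Here $f_j(\omega)=4\pi\int_0^\infty u_j(r)\psi_\omega(r)\sinh^2r\,dr$. This function is entire and even, is real and rapidly decreasing on the real line, and has $f_j(0)>0$.

In particular the curves $v_j(s)$ are smooth, and the vacuum problem depends on the accelerations only through $r_0$ and the $\Omega_j$.

### C. Removing the thermal noise

The Gibbs state is Gaussian, with $\langle\Phi(f)^2\rangle=\int(1+2n)|f|^2d\mu$. It is therefore reproduced by the vacuum field plus an independent centred classical Gaussian field $\zeta$:
$$\Phi(f)\to\Phi(f)+\zeta(f),\qquad\mathbb E\,\zeta(f)^2=2\int n|f|^2d\mu .\tag{7}$$
Costa and Matsas observed that a bath has little effect on the excitation of a fast detector [16]. We need a version that holds for both detectors and to all orders.

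**Lemma 1.** *Let $\chi_A,\chi_B$ vanish outside $[-s_0,s_0]$, satisfy $\int\chi_j\,ds\le M$, and produce $\rho_0$ in the vacuum. For $D>s_0$, let $\rho_T$ be produced at temperature $T$ by $\chi_A(s-D)$ and $\chi_B(s+D)$. Then there is a local rotation $V=V_A\otimes V_B$ with*
$$\tfrac12\|\rho_T-V\rho_0V^\dagger\|_1\le2M\Big[\frac{TL\,(D-s_0)}{\sinh(D-s_0)}\Big]^{1/2},\tag{8}$$
*where $L<\infty$ depends only on $F_A,F_B$.*

*Proof.* The two shifts apply the same boost $e^{iDK}$ to both couplings and rotate each monopole about $Z$. The boost preserves the vacuum, and the rotations preserve the ground states. So the shifted protocol gives $V\rho_0V^\dagger$ in the vacuum.

For each realization, $\zeta$ adds a bounded term to (2). By Duhamel's formula it changes $U_AU_B$ in norm by at most $\sum_j\int\chi_j|\zeta(v_j(s))|\,ds$, with the shifted $\chi_j$. The expectation of this quantity bounds the trace distance.

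Next use $n\le T/|\mathbf k|$ and the boost invariance of $d\mu$:
$$\mathbb E\,\zeta(v_j(s))^2\le\frac{T}{(2\pi)^3}\int\frac{d^3k}{|\mathbf k|^2}\,\frac{|v_j(\mathbf k)|^2}{\cosh s\pm(k_x/|\mathbf k|)\sinh s}\le TL\,\frac{s}{\sinh s}.$$
Here $L=\max_j(2\pi^2)^{-1}\int_0^\infty dk\,\max_{|\mathbf k|=k}|v_j|^2$, which is finite because $F_j$ is smooth and compactly supported. On the shifted supports $|s|\ge D-s_0$, and (8) follows. ∎

A shift $D=O(\ln T)$ thus restores the vacuum result to any given accuracy. It suffices to prove parts (i) and (ii) at $T=0$.

## IV. ENTANGLEMENT HARVESTING

Call a two-qubit state *attainable* if, for every $\epsilon>0$ and all sufficiently large $\Omega_A,\Omega_B$, some switching functions produce it from the vacuum to within $\epsilon$ in trace norm. Limits of attainable states are attainable. We drop the label $j$ when discussing one detector.

### A. Operations generated by the switching function

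Let $W(s)$ be the real span of $v(s)$ and its first four derivatives. A *pulse at time $s$* is a unitary $e^{iX\Phi(w)}$ or $e^{iY\Phi(w)}$ with $w\in W(s)$. A *sequence* is a finite product of pulses applied in order of nondecreasing time.

**Lemma 2.** *The state produced from $|00\rangle|0_M\rangle$ by one sequence for each detector is attainable. The same holds for strong limits of sequences.*

*Proof.* Take real $g_1,g_2\in C_c^\infty$, and choose $g_0\in C_c^\infty$ with $g_0\ge|g_1|+|g_2|$. Set
$$\chi(s)=2g_0+2g_1\cos\Omega s+2g_2\sin\Omega s\ \ge0 .$$
Then (2) equals $(g_1X+g_2Y)\Phi(v(s))$ plus terms carrying $e^{\pm i\Omega s}$ or $e^{\pm2i\Omega s}$.

In each Dyson term, every contribution containing such a factor vanishes as $\Omega\to\infty$, by the Riemann-Lebesgue lemma on the time-ordered simplex. The bound (5) is uniform in $\Omega$ once $\int\chi$ is replaced by $4\int g_0$. Hence $U$ converges strongly to the propagator $U[g]$ of $(g_1X+g_2Y)\Phi(v(s))$.

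If $g_2=0$, the commutator of this Hamiltonian at two times is a number. Therefore $U[g]=\exp[-iX\Phi(\int g_1v\,ds)]$ up to a phase. Given $w=\sum_mc_mv^{(m)}(s_1)$, take $g_1=-\sum_m(-1)^mc_m\beta^{(m)}$, where $\beta$ is a smooth bump of unit integral. As the support of $\beta$ shrinks to $s_1$, we have $-\int g_1v\,ds\to w$. This yields the $X$ pulse, and exchanging $g_1$ and $g_2$ yields the $Y$ pulse.

For a sequence, place the bumps in consecutive disjoint intervals. Products of strongly convergent unitaries converge strongly, which completes the proof. ∎

Pulses generate nonlinear gates through commutators, as in the control of oscillators by qubits [17].

**Lemma 3.** *Let $Q=\Phi(w)$. For real $t$, the unitaries $e^{itZQ^2}$ and $e^{itY\,\mathrm{sgn}\sin\pi Q}$ are strong limits of finite products of the gates $e^{it'XQ}$ and $e^{it'YQ}$, $t'\in\mathbb R$.*

*Proof.* Consider the Hermitian $2\times2$ matrix functions $G(q)$ for which every $e^{itG(Q)}$ is such a limit. By the spectral theorem and dominated convergence, pointwise convergence of unitary matrix functions implies strong convergence. The Trotter and commutator product formulas for matrices then show that these $G$ form a real Lie algebra, closed under pointwise limits.

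This algebra contains $Xq$ and $Yq$, hence $Zq^2$. Repeated commutators with $Zq^2$ give $Xq^m$ and $Yq^m$ for all odd $m$. Odd continuous functions are pointwise limits of odd polynomials, and $\mathrm{sgn}\sin\pi q$ is a pointwise limit of odd continuous functions. ∎

On the ground state, $e^{itZ\Phi(w)^2/2}$ leaves the qubit unchanged and acts on the field as the *shear* $N=e^{it\Phi(w)^2/2}$, for which
$$N^\dagger\Phi(x)N=\Phi\big(x+t\,\sigma(w,x)\,w\big).\tag{9}$$
So at time $s$ the detector can apply any shear with $w\in W(s)$. From here on, $x,y,z$ denote vectors in $\mathfrak h$.

### B. Collecting an extended mode

The highly entangled modes of a wedge take a long time to pass the detector, whereas pulses reach only $W(s)$. We therefore accumulate the mode in $W(s)$ as it passes. The aim resembles the capture of a photon by a cavity [18], but here there is no cavity.

**Lemma 4.** *Let $y_i=\int g_i(s)v(s)\,ds$ for $i=1,2$, with real integrable $g_i$ and $\sigma(y_1,y_2)=1$. For every $\epsilon>0$ there are a time $s_+$, vectors $x_1,x_2\in W(s_+)$, and a finite time-ordered product $N$ of shears at times up to $s_+$, such that*
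$$N^\dagger\Phi(x_i)N=\Phi(y_i'),\qquad\|y_i'-y_i\|<\epsilon .$$

*Proof.* By approximating the $g_i$ and rescaling $g_2$, we may assume $g_i\in C_c^\infty$.

*Step 1: a moving memory.* Let $E(s)\subset W(s)$ be the real span of $v(s)$ and its first three derivatives. Put $\mu_m=(4\pi^2)^{-1}\int\omega^mf(\omega)^2d\omega$. By (6), $\sigma$ vanishes on pairs of derivatives of equal parity. Between $(v,v'')$ and $(v',v''')$ it has the matrix
$$\begin{pmatrix}\mu_2&-\mu_4\\-\mu_4&\mu_6\end{pmatrix}.$$
The determinant is positive by the strict Cauchy-Schwarz inequality. So $E(s)$ is a four-dimensional symplectic space.

Choose a basis $e_1,e_2,b_1,b_2$ of $E(0)$ with $\sigma(e_i,b_l)=\delta_{il}$ and $\sigma(e_1,e_2)=\sigma(b_1,b_2)=0$. Transport it by the boost. Its vectors then have constant norms, and their derivatives lie in $W(s)$. The symplectic projection onto $E(s)$ is
$$\Pi(s)x=\sum_i\big[\sigma(x,b_i)e_i-\sigma(x,e_i)b_i\big].$$

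*Step 2: a path from the mode to the memory.* Define
$$y_i^\perp(s)=(1-\Pi(s))\int_s^\infty g_i(s')v(s')\,ds',\qquad\ell(s)=1-\sigma(y_1^\perp,y_2^\perp).$$
For a constant $\eta>0$, set
$$x_1(s)=y_1^\perp+\eta e_1,\qquad x_2(s)=y_2^\perp+\eta e_2+\frac{\ell}{\eta}\,b_1,\qquad z_i(s)=-\frac{b_i}{\eta}.\tag{10}$$
These smooth paths satisfy
$$\sigma(x_1,x_2)=1,\qquad\sigma(z_i,x_l)=\delta_{il},\qquad\dot x_i,\,z_i\in W(s).\tag{11}$$

Choose $s_+$ later than the supports of the $g_i$. Then $y_i^\perp(s_+)=0$, so $x_i(s_+)\in W(s_+)$.

As $s\to-\infty$, (4) gives $\Pi(s)y_i\to0$, and hence $\ell(s)\to0$. Taking first $\eta$ small and then $s_-$ very negative, we obtain $\|x_i(s_-)-y_i\|<\epsilon/2$.

*Step 3: shears generate the path.* Define the bounded real-linear map
$$\Lambda(s)x=\sum_i\big[\sigma(z_i,x)\dot x_i+\sigma(\dot x_i,x)z_i\big]-\sum_{i,l}\sigma(\dot x_i,x_l)\,\sigma(z_l,x)\,z_i .$$
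By (11), $\Lambda(s)x_i(s)=\dot x_i(s)$. Differentiating $\sigma(x_1,x_2)=1$ shows that the matrix $\sigma(\dot x_i,x_l)$ is symmetric. Polarization therefore writes $\Lambda$ as a finite sum
$$\Lambda(s)x=\sum_\alpha t_\alpha(s)\,\sigma(w_\alpha(s),x)\,w_\alpha(s),\qquad w_\alpha(s)\in W(s),$$
with smooth $t_\alpha$ and $w_\alpha$.

Divide $[s_-,s_+]$ into steps of length $\delta$. At the end $s_m$ of each step apply the shears with parameters $(-\delta\,t_\alpha(s_m),w_\alpha(s_m))$. By (9), they act on vectors as $1-\delta\Lambda(s_m)+O(\delta^2)$ in operator norm.

In $N^\dagger\Phi(x)N$ the latest shear acts on $x$ first. The total map is thus Euler's scheme for $\dot x=\Lambda(s)x$, run backwards from $s_+$ to $s_-$. Since $\Lambda$ is smooth and bounded on this interval, the image $y_i'$ of $x_i(s_+)$ tends to $x_i(s_-)$ as $\delta\to0$. ∎

We can now drop the restriction to time-ordered pulses.

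**Lemma 5.** *For each detector let $(q_j,p_j)$ be a pair like $(y_1,y_2)$ in Lemma 4. Let $D_j$ be a finite product, in any order, of gates $e^{iX\Phi(w)}$ and $e^{iY\Phi(w)}$ with $w$ in the real span of $q_j,p_j$, or a strong limit of such products. Then the detector state of $D_AD_B|00\rangle|0_M\rangle$ is attainable.*

*Proof.* It suffices to treat finite products. Write $D_j=D_j(y)$ to display the pair. First apply the shears $N_j$ of Lemma 4. Then apply $D_j(x)$, which consists of pulses at the single time $s_+$.

The resulting state is attainable by Lemmas 2 and 3. Since $D_j(x)N_j=N_jD_j(y')$ and operators in opposite wedges commute, the total vector is
$$N_AN_B\,D_A(y')D_B(y')\,|00\rangle|0_M\rangle .$$
The factor $N_AN_B$ acts only on the field and drops out of the partial trace. Finally, $D_j(y')\to D_j(y)$ strongly as $y'\to y$. ∎

It remains to choose the modes. Let $h$ be real and smooth, with $\int h^2d\omega=1$ and compact support in $\omega>0$ avoiding the isolated zeros of $f_Af_B$. For a function $g$ on $\omega>0$, extended by $g(-\omega)=\overline{g(\omega)}$, define
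$$y_j[g]=2\pi\,g(K)\,|K|^{-1/2}f_j(K)^{-1}v_j .$$
Take
$$q_j=y_j[h/\sqrt2],\qquad p_A=y_A[ih/\sqrt2],\qquad p_B=y_B[-ih/\sqrt2].$$
In each case the multiplier is the Fourier transform of a real Schwartz function, so these vectors have the form required in Lemma 4. Equation (6) gives
$$\langle y_j[g],y_l[g']\rangle=\int_{-\infty}^\infty d\omega\,\frac{\bar g\,g'\,S_{jl}}{2\sinh\pi|\omega|}.$$
Hence $Q_j=\Phi(q_j)$ and $P_j=\Phi(p_j)$ satisfy $[Q_j,P_j]=i$, and their only nonzero symmetrized covariances are
$$\langle Q_j^2\rangle=\langle P_j^2\rangle=\frac\nu2,\qquad\langle Q_AQ_B\rangle=-\langle P_AP_B\rangle=\frac\kappa2,$$
$$\nu=\int h^2\coth\pi\omega\,d\omega,\qquad\kappa=\int h^2\,\frac{\psi_\omega(r_0)}{\sinh\pi\omega}\,d\omega .\tag{12}$$

### C. Equal accelerations: maximal harvesting

For $r_0=0$ we have $\psi_\omega(r_0)=1$, so
$$\Delta:=\langle(Q_A-Q_B)^2\rangle=\langle(P_A+P_B)^2\rangle=\nu-\kappa=\int h^2\tanh\frac{\pi\omega}2\,d\omega .$$
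This tends to zero as the support of $h$ approaches $\omega=0$.

We read out a qubit encoded in the parity of the integer part of $Q$, following the idea of modular-variable codes [19]. Let $\Theta_\pm$ project onto $\pm\sin\pi Q>0$, and take
$$D=e^{-iXP/2}\,e^{-i\frac\pi4Y\,\mathrm{sgn}\sin\pi Q}.$$
By Lemma 3 this is allowed in Lemma 5. In terms of the eigenstates $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$ of $X$,
$$D\,|0\rangle|\psi\rangle=\sum_\pm|\pm\rangle\,e^{\mp iP/2}\,\Theta_\pm|\psi\rangle .$$
Using $e^{iP}\Theta_-e^{-iP}=\Theta_+$, we find
$$\langle0|D^\dagger XD|0\rangle=\Theta_+-\Theta_-,\qquad\langle0|D^\dagger ZD|0\rangle=\Theta_+e^{iP}+\Theta_-e^{-iP}.\tag{13}$$

Let $p$ be the probability that $\sin\pi Q_A$ and $\sin\pi Q_B$ have opposite signs. The Gaussian variables $\bar Q=(Q_A+Q_B)/2$ and $R=Q_A-Q_B$ are independent. Opposite signs require $\bar Q$ to lie within $|R|/2$ of an integer.

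The variance of $\bar Q$ is $(\nu+\kappa)/4\ge1/4$, so its density is at most $\sqrt{2/\pi}$. For a unimodal density, the density modulo 1 is at most one plus the maximum, which here is less than 2. Therefore
$$p\le2\,\mathbb E|R|\le2\sqrt\Delta .$$

By (13), $\langle X_AX_B\rangle=1-2p$ and
$$\langle Z_AZ_B\rangle=\sum_{c,c'=\pm}\big\langle\Theta_c^A\,\Theta_{c'}^B\,e^{i(cP_A+c'P_B)}\big\rangle .$$
We have $\|(e^{\pm i(P_A+P_B)}-1)|0_M\rangle\|\le\sqrt\Delta$. By Cauchy-Schwarz, the two terms with $c=c'$ sum to $1-p$ up to an error $\sqrt{2\Delta}$. The other two have total modulus at most $\sqrt{2p}$.

The Bell projector obeys $\frac14(1+X_AX_B)(1+Z_AZ_B)\ge\frac12(X_AX_B+Z_AZ_B)$. For $\Delta\le1$ this gives
$$1-\mathcal F\le\tfrac32p+\sqrt{\Delta/2}+\sqrt{p/2}\le5\Delta^{1/4}.\tag{14}$$
Thus states with $\mathcal F$ arbitrarily close to one are attainable. With Lemma 1, this proves part (i).

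### D. Unequal accelerations: harvesting possible but never maximal

*Harvesting is possible.* For any $r_0>0$ there is an interval of frequencies on which $|\psi_\omega(r_0)|>e^{-\pi\omega}$, because the peaks of $|\psi_\omega(r_0)|$ fall off only as $1/\omega$. Choose $h$ supported in this interval. Since $\coth\pi\omega-1=e^{-\pi\omega}/\sinh\pi\omega$, Eq. (12) gives $|\kappa|>\nu-1$.

Apply Lemma 5 with $D_j=e^{-i\lambda XQ_j}e^{-i\lambda YP_j}$. The first-order term of $D_j|0\rangle$ is $-i\lambda(Q_j+iP_j)|1\rangle$, so
$$\rho_{10,10}=\lambda^2(\nu-1)+O(\lambda^3),\qquad\rho_{11,00}=-\lambda^2\kappa+O(\lambda^3),$$
and $\rho_{01,01}$ has the same leading term as $\rho_{10,10}$.

For a fixed small $\lambda$ we have $|\rho_{11,00}|^2>\rho_{10,10}\,\rho_{01,01}$. The partial transpose then has a negative principal minor, so this attainable state is entangled. Taking $\mathcal C_0$ to be half its concurrence and using Lemma 1 proves part (ii).

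The bound (14) used only $\kappa\ge0$ and $\Delta\le1$. For small $r_0$, a narrow band near $\omega=r_0$ gives $\Delta=O(r_0)$. So $1-\mathcal F=O(r_0^{1/4})$ is attainable when the accelerations are nearly equal.

*Harvesting is never maximal.* The argument is of maximal-correlation type [20]. Let $\mathfrak h_j$ be the closed complex span of all $v_j(s)$, and put $\gamma=r_0/\sinh r_0$. We have $|\psi_\omega(r_0)|\le\gamma$ and $S_{AA}S_{BB}=1$. Hence (6) and Cauchy-Schwarz give
$$|\langle f,g\rangle|\le\gamma\,\|f\|\|g\|\qquad(f\in\mathfrak h_A,\ g\in\mathfrak h_B).$$
Taking tensor powers, $m$-particle vectors built on $\mathfrak h_A$ and on $\mathfrak h_B$ obey the same inequality with $\gamma^m$ in place of $\gamma$.

Fix a realization of $\zeta$ in (7) and a maximally entangled state $\Psi$. Write $|\Psi\rangle\langle\Psi|=\frac14(1+\sum_{k=1}^3\Sigma_k\otimes\Sigma_k')$, where $\Sigma_k$ and $\Sigma_k'$ are Pauli operators along orthonormal axes. The field operators
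$$A_k=\langle0|U_A^\dagger\Sigma_kU_A|0\rangle,\qquad B_k=\langle0|U_B^\dagger\Sigma'_kU_B|0\rangle$$
are Hermitian contractions. The vectors $A_k|0_M\rangle$ and $B_k|0_M\rangle$ lie in the Fock spaces over $\mathfrak h_A$ and $\mathfrak h_B$, and their inner product is $\langle\Sigma_k\otimes\Sigma'_k\rangle$.

Let $\alpha_k,\beta_k$ be their vacuum components. Separating these from the rest gives
$$\langle\Sigma_k\otimes\Sigma_k'\rangle\le\alpha_k\beta_k+\gamma\sqrt{(1-\alpha_k^2)(1-\beta_k^2)}\le\gamma+(1-\gamma)|\alpha_k\beta_k| .$$
The triples $(\alpha_k)$ and $(\beta_k)$ are Bloch vectors, so $\sum_k|\alpha_k\beta_k|\le1$. Summing over $k$ yields $\langle\Psi|\rho_{AB}|\Psi\rangle\le(1+\gamma)/2$. Averaging over $\zeta$ proves part (iii).

Only maximally entangled states have $\mathcal C=1$. By compactness, the concurrence is therefore also bounded away from one when $a_A\ne a_B$.

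## V. MUTUAL INFORMATION

For anti-parallel motion with constant switching, the mutual information $\mathcal M=S(\rho_A)+S(\rho_B)-S(\rho_{AB})$ was found to vanish at second order [13]. In part (i), the state approaches a pure maximally entangled state as $\epsilon\to0$. By continuity of the entropy,
$$\mathcal M\to2\ln2$$
at every temperature. This is the largest value possible for two qubits.

The same states violate the CHSH inequality. The CHSH operator adapted to $\Psi$ has eigenvalue $2\sqrt2$ on $\Psi$ and norm $2\sqrt2$. Its expectation is therefore at least $2\sqrt2\,(1-2\epsilon)$. Tsirelson's bound is thus approached without filtering or postselection.

## VI. DISCUSSION

Two causally disconnected two-level detectors can harvest a nearly perfect Bell pair in finite time, with the switching function as their only time-dependent control. This answers the question of [11] to arbitrary accuracy. For the round detectors considered here, the deciding condition is equality of the accelerations, whatever the temperature.

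There is no conflict with the loss of harvesting at high temperature found in [12], where the detectors are at rest and the protocol is held fixed. Our switching times depend on $T$. Lemma 1 needs no assumption on the gaps, so it also carries any other finite-time vacuum protocol for these detectors over to any temperature.

The results have several limits.

- Parts (i) and (ii) are existence statements. We have not estimated $\Omega_*$, the duration or the coupling strength, and we expect them to be very large. A given nonzero gap meets the condition $\Delta E^j/a_j\ge\Omega_*$ at small enough acceleration, but the detector size then grows as $1/a_j$.
- The pulses are shorter than the light-crossing time of a detector. The protocol therefore relies on the rigid smeared model, which is nonlocal within each detector [21]. This allows no signal between the wedges.
- We have not treated pointlike detectors, $(1+1)$ dimensions, or the boost-invariant ensemble of [13].
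- For unequal accelerations we have not shown that (3) is sharp.

The exact optimum for unequal accelerations, and the energy cost of approaching a Bell state, remain open.
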